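\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\BUsix}{BU\langle 6\rangle}
\newcommand{\MUsix}{MU\langle 6\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Cannibalistic classes of string bundles via isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55N34; Secondary 57R20, 55N22}

\begin{abstract}
We give a short proof of the determinant formula of Laures and Olbermann and of
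their formula for the cannibalistic classes of string bundles. Both follow from
one identity between divisors on an elliptic curve. The identity also gives the
correction class $q_0^g$ in closed form for a dense set of elements $g$ of the
Morava stabilizer group.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A stable operation $\psi^g$ sends a Thom class to a multiple of itself. The
factor is a characteristic class $\theta^g$, called the cannibalistic class.
Steenrod squares produce the Stiefel--Whitney classes in this way, and Adams
operations produce Bott's classes in $K$-theory. At chromatic height $2$ one
takes the Witten orientation of string bundles in the Morava $E$-theory $E=E_2$
at the prime $2$, and $g$ runs through the Morava stabilizer group $\G_2$.

These classes were determined by Laures and Olbermann \cite{LO17}. Let
$r_U\in E^0\BUsix$ be the quotient of the Witten orientation by the complex
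orientation. Write $r_K$ for its restriction to $K(\Z,3)$ and $r=c^*r_U$ for its
pullback along the complexification $c:BString\to\BUsix$. The main theorem of
\cite{LO17} is the first of the formulas
\begin{align}
\psi^g(r_K)&=r_K^{\det(g)},\label{F1}\\
\psi^g(r_U)&=q_0^g\,r_U^{\det(g)},\label{F2}\\
(\theta^g)^2&=c^*(q_0^g\,\theta^g_\C)\,r^{\det(g)-1},\label{F3}
\end{align}
and the other two are derived from it. Here $\theta^g_\C$ is the complex
cannibalistic class and $q_0^g$ is a uniquely determined class in $E^0BSU$. Since
$E^*K(\Z,3)=E^*[\![r_K-1]\!]$ by \cite{LO16}, Formula \eqref{F1} describes the
entire action on this ring.

We prove all three formulas, for all $g\in\G_2$, and we begin with \eqref{F2}.
The class $r_U$ is given by a rational function on the cube of an elliptic curve.
If $\varphi$ is an isogeny of odd degree $d$, then $\varphi^*[0]-d[0]$ is the
divisor of a polynomial $D(x)$. Hence $\varphi$ raises our function to the $d$th
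power, up to a factor built from a function of one variable. That factor is a
class from $BU$, and so it disappears on $K(\Z,3)$. Isogenies are dense in the
stabilizer group $\S_2$ and their degree is their determinant, so the formulas
follow by continuity.

The same computation identifies $q_0^g$, for which no closed form is obtained in
\cite{LO17}. If $g$ is an isogeny of degree $d$, then $q_0^g\theta^g_\C$ is the
multiplicative class of the power series $z^{d-1}D(x)$, where $z=-x/y$.

The proof of \eqref{F1} in \cite[Section 3.4]{LO17} uses the structure of
$E^*K(\Z,3)$ to show that $g$ acts through some $2$-adic exponent. It then reduces
modulo the maximal ideal and passes to a pairing of torsion points, using the
calculation of Ravenel and Wilson \cite{RW80} and a Hopf ring argument from
\cite{LO16}. Finally it expands this pairing on a general quaternion. Related
theorems at all heights are due to Peterson \cite{Pet11}, Westerland \cite{Wes17},
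Hopkins and Lurie \cite{HL13}, and Carmeli, Schlank and Yanovski \cite{CSY21}.
They rest on the description of the $E$-theory of Eilenberg--MacLane spaces by
exterior powers. Our argument is confined to height $2$, but it needs no
information about the cohomology of $K(\Z,3)$, not even that $r_K-1$ generates
it. Its main inputs are the theorem of Ando, Hopkins and Strickland \cite{AHS01},
which is already needed to construct $r_U$, and the Serre--Tate theorem.

Several of the ideas are borrowed. The approximation of the stabilizer group by
isogenies occurs in work of Baker \cite{Bak07}, Behrens \cite{Beh06}, and Behrens
and Lawson \cite{BL06}. The uniqueness of cubical structures is used in
\cite{AHS04} to follow the Witten orientation along isogenies, in the context of
power operations. Ando and Strickland \cite{AS01} relate the map
$K(\Z,3)\to\BUsix$ to Weil pairings. From their point of view, \eqref{F1}
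corresponds to the classical fact that an isogeny raises the Weil pairing to its
degree.

\section{Morava $E$-theory and characteristic classes}

This section fixes the notation and states the results that we quote.

Let $C$ be the supersingular curve $y^2+y=x^3$ over $\F_4$. The ring
$R=\pi_0E=\W(\F_4)[\![u_1]\!]$ has maximal ideal $\m$ and fraction field $\K$. The
formal group of $E$ is that of the curve
$$C_U:\quad y^2+3u_1xy+(u_1^3-1)y=x^3$$
over $R$, and it is a universal deformation of $\hat C$ (see \cite{Bea17}). The
coordinate $z=-x/y$ gives a complex orientation $\tau_\C$ and identifies
$E^0(\C P^\infty)^n$ with $R[\![z_1,\dots,z_n]\!]$. We give this ring the topology
defined by its maximal ideal, in which it is compact and metrizable.

Let $X$ be a connected complex of finite type. Then $E^0X$ is the limit of the
$E$-cohomology of the skeleta, because $\lim^1$ vanishes for compact groups. If
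$v\in E^0X$ is $1$ on the base point, then $v-1$ is nilpotent on each skeleton, so
$v^a=\sum_n\binom an(v-1)^n$ is defined for $a\in\Z_2$. This power is natural in
$X$, continuous in $a$, and obeys the usual rules.

If $X$ is an $H$-space with addition $\mu$, we call such a class $v$
\emph{multiplicative} when $\mu^*v=v\times v$. Multiplicative classes are
preserved by products, by $2$-adic powers and by ring maps $E\to E$. By the
splitting principle, each $f\in1+zR[\![z]\!]$ defines a multiplicative class
$\chi_f\in E^0BU$ whose value on the canonical line bundle is $f(z)$. Classes on
$BU$ and $BSU$ keep their names when pulled back to higher connective covers.

For $\emptyset\neq J\subseteq\{1,2,3\}$ let $m_J:C_U^3\to C_U$ add up the
coordinates indexed by $J$. For a nonzero function $f$ and a divisor $B$ put
$$\delta f=\prod_J(f\circ m_J)^{(-1)^{|J|}},\qquad
\delta B=\sum_J(-1)^{|J|}\,m_J^*B,$$
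so that $\dv\delta f=\delta\dv f$. The first formula also applies to
$f\in1+zR[\![z]\!]$, by means of the formal group law. Let
$\Pi:(\C P^\infty)^3\to\BUsix$ classify $(1-L_1)(1-L_2)(1-L_3)$. Multiplying out
this product gives
\begin{equation}\label{chi}
\Pi^*\chi_f=\delta f .
\end{equation}

Let $\sigma:MString\to E$ be the Witten orientation \cite{AHR10}. Its pullback
$re^*\sigma$ to $\MUsix$ under realification is the orientation which
\cite{AHS01} attaches to $C_U$. The multiplicative class $r_U$ is defined by
$$re^*\sigma=r_U\,\tau_\C .$$

\begin{thm}[{\cite[Corollary 2.50, Theorem 2.53]{AHS01}}]\label{AHS}\
\begin{enumerate}
\item[(i)] A multiplicative class in $E^0\BUsix$ is determined by its image under
$\Pi^*$.
\item[(ii)] The series $\rho=\Pi^*r_U$ is the expansion at the origin of
$t/\delta z$, where $t$ is a rational function on $C_U^3$ with divisor
$\delta[0]$.
\end{enumerate}
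\end{thm}

Part (ii) restates the definition of the orientation. The function $t$ is
provided by the theorem of the cube; see \cite[Section 3]{LO16} for this
formulation.

From now on, rational functions and divisors are taken over the field $\K$, and we
identify a rational function with its expansion at the origin. Part (ii) then says
that $\rho$ is the rational function characterized by
\begin{equation}\label{rho}
\dv\rho=\delta A,\qquad\rho(0)=1,\qquad\text{where }A=[0]-\dv z .
\end{equation}

\section{The action of the Morava stabilizer group}

\subsection{The action on power series}\label{action}

The ring $\End(\hat C)$ is the maximal order of the $2$-adic quaternions, $\S_2$
is its group of units, and $\det$ is the reduced norm. We extend $\det$ to
$\G_2=\S_2\rtimes\Gal(\F_4/\F_2)$ by letting it be trivial on the Galois group.

Lubin--Tate theory attaches to $g\in\S_2$ an automorphism $h$ of $R$, which is the
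identity modulo $\m$, and an isomorphism $g_U:\hat C_U\to\hat C_U^h$ which lifts
$g$. A superscript $h$ means that $h$ is applied to all coefficients. The ring map
$\psi^g:E\to E$ acts on $a\in R[\![z_1,\dots,z_n]\!]$ by
\begin{equation}\label{psi}
\psi^g(a)=a^h(g_U(z_1),\dots,g_U(z_n)),
\end{equation}
and this series depends continuously on $g$. The Galois group acts on $\W(\F_4)$
and fixes $u_1$ and the $z_i$. These facts are standard; see \cite{DH95} and
\cite{Bea17}.

The automorphisms of $C$ span the Hurwitz quaternions, whose $2$-adic completion
is $\End(\hat C)$ (see \cite{Bea17}). As $\S_2$ is open in $\End(\hat C)$, the set
$$\Gamma=\End(C)\cap\S_2$$
is dense in $\S_2$. The dual isogeny is the quaternion conjugate, so
$\det(g)=\deg(g)$ for $g\in\End(C)$ \cite[III.6, III.9]{Sil09}. Thus $\Gamma$
consists of the endomorphisms of odd degree.

\subsection{The action on $r_U$ and $r_K$}

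\begin{thm}\label{main}
For each $g\in\G_2$ there is a series $f\in1+zR[\![z]\!]$ with
$$\psi^g(r_U)=\chi_f\,r_U^{\det(g)}.$$
In particular, $\psi^g(r_K)=r_K^{\det(g)}$.
\end{thm}

We first treat the elements of $\Gamma$.

\begin{lemma}\label{lift}
Let $g\in\Gamma$ have degree $d$. Then $g_U$ is the completion of an isogeny
$\varphi:C_U\to C_U^h$, and there is a monic polynomial $D_g\in R[x]$ of degree
$(d-1)/2$ with
$$\dv D_g=\varphi^*[0]-d[0].$$
\end{lemma}

\begin{proof}
By the Serre--Tate theorem \cite[Theorem 1.2.1]{Kat81}, a homomorphism of elliptic
curves over $R/\m^n$ amounts to a homomorphism of the special fibres together with
a lift to the $2$-divisible groups. Since $C$ is supersingular, the $2$-divisible
groups here are the formal groups. So the pair $(g,g_U)$ defines compatible
homomorphisms $C_U\to C_U^h$ over all $R/\m^n$. By Grothendieck's existence
theorem they come from a homomorphism $\varphi$ over $R$. It has the same degree
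$d$ as its special fibre $g$.

Over an algebraic closure of $\K$, the kernel of $\varphi$ consists of $0$ and
$(d-1)/2$ pairs $\pm P$, because $d$ is odd. The polynomial
$$D_g=\prod_{\pm P}\,(x-x(P))$$
has the required divisor, and it lies in $\K[x]$ by Galois invariance. Its roots
are roots of the $d$th division polynomial, which lies in $R[x]$ and has leading
coefficient $d\in R^\times$ \cite[Exercise 3.7]{Sil09}. Since $R$ is integrally
closed, $D_g\in R[x]$.
\end{proof}

\begin{prop}\label{key}
Let $g\in\Gamma$ have degree $d$ and put
\begin{equation}\label{fg}
f_g=\frac{g_U'(0)\,z}{g_U(z)}\cdot z^{d-1}D_g(x).
\end{equation}
Then $f_g\in1+zR[\![z]\!]$ and $\psi^g(\rho)=\rho^d\,\delta f_g$.
\end{prop}

\begin{proof}
Both factors in \eqref{fg} lie in $1+zR[\![z]\!]$, the first because $g_U'(0)$ is
a unit and the second because $z^2x\in1+zR[\![z]\!]$. Moreover
$g_U(z)=z^h\circ\varphi$, so $f_g$ is a rational function with
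$$\dv f_g=d\,\dv z-\varphi^*\dv z^h+\varphi^*[0]-d[0]=\varphi^*A^h-dA .$$
By \eqref{psi} we have $\psi^g(\rho)=\rho^h\circ(\varphi\times\varphi\times\varphi)$.
Since $\varphi$ is a homomorphism, pullback along it commutes with $\delta$. Hence
\eqref{rho} gives
$$\dv\psi^g(\rho)=\delta(\varphi^*A^h)=d\,\delta A+\delta\dv f_g
=\dv(\rho^d\,\delta f_g).$$
Two functions with the same divisor on an abelian variety differ by a constant
factor. Both of ours take the value $1$ at the origin, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The curve $C_U$ and the function $z$ are defined over $\Z_2[\![u_1]\!]$. So the
Galois group fixes $\rho$ by \eqref{rho}, and it fixes $r_U$ by
Theorem \ref{AHS}(i). We may therefore assume $g\in\S_2$.

Choose $g_n\in\Gamma$ converging to $g$. As $1+zR[\![z]\!]$ is compact, we may
assume that the series $f_{g_n}$ converge to some $f\in1+zR[\![z]\!]$. In the
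limit, Proposition \ref{key} becomes
$$\psi^g(\rho)=\rho^{\det(g)}\,\delta f .$$
By \eqref{chi}, this says that the multiplicative classes $\psi^g(r_U)$ and
$\chi_f\,r_U^{\det(g)}$ have the same image under $\Pi^*$. They are equal by
Theorem \ref{AHS}(i). Finally, the composite $K(\Z,3)\to\BUsix\to BU$ is null, so
$\chi_f$ restricts to $1$ on $K(\Z,3)$.
\end{proof}

\subsection{The class $q_0^g$}

We have proved \eqref{F1}, and also \eqref{F2} with $q_0^g=\chi_f\in E^0BSU$. The
uniqueness of $q_0^g$ comes from the next lemma. It is known (compare
\cite{RWY98} and \cite{AS01}), but we include a direct proof so that
Eilenberg--MacLane spaces need not be computed here either.

\begin{lemma}
The map $E^0BSU\to E^0\BUsix$ is injective.
\end{lemma}

\begin{proof}
Take a class in the kernel. Let $a\in S=R[\![z_1,\dots,z_m]\!]$ be its restriction
to $BT$, where $T$ is the maximal torus of $SU(m+1)$. By the splitting principle
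it suffices to show $a=0$ for all $m$. For $n=2^k$ let $T[n]\subset T$ be the
$n$-torsion subgroup, so that $E^0B(T[n])=S/I_n$ with
$I_n=([n](z_1),\dots,[n](z_m))$.

The $n$th power map of $T$ multiplies $H^4(BT;\Z)$ by $n^2$. Hence $c_2$ vanishes
under the composite
$$B(T[n^2])\longrightarrow BT\xrightarrow{\ n\ }BT\longrightarrow BSU,$$
which therefore lifts to $\BUsix$. It follows that $[n]^*a\in I_{n^2}$. The ring
map $[n]^*:S\to S$ is finite and free by the Weierstrass preparation theorem, and
$I_{n^2}$ is generated by $[n]^*I_n$. Faithful flatness gives $a\in I_n$. Since
$I_{2^k}\subseteq(2,z_1,\dots,z_m)^k$ and $k$ is arbitrary, $a=0$.
\end{proof}

\begin{remark}
The choice of coordinate is immaterial. Another complex orientation, such as the
one given by $x/y$ in \cite{LO16}, multiplies $r_U$ by some $\chi_b$. This leaves
$r_K$ unchanged and multiplies $q_0^g$ by $\psi^g(\chi_b)\,\chi_b^{-\det(g)}$.
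\end{remark}

\section{Cannibalistic classes}

The universal cannibalistic classes $\theta^g\in E^0BString$ and
$\theta^g_\C\in E^0BU$ are defined by
$$\psi^g(\sigma)=\theta^g\,\sigma,\qquad\psi^g(\tau_\C)=\theta_\C^g\,\tau_\C .$$
They are multiplicative because $\sigma$, $\tau_\C$ and $\psi^g$ are ring maps.
The step from \eqref{F2} to \eqref{F3} is formal, and we take it as in
\cite[Section 4]{LO17}.

\begin{thm}
For all $g\in\G_2$ we have
$$re^*\theta^g=q_0^g\,\theta_\C^g\,r_U^{\det(g)-1}\qquad\text{and}\qquad
(\theta^g)^2=c^*(q_0^g\,\theta_\C^g)\,r^{\det(g)-1}.$$
If $g\in\Gamma$ has degree $d$, then $q_0^g\,\theta^g_\C=\chi_p$ with
$p=z^{d-1}D_g(x)$.
\end{thm}

\begin{proof}
Applying $\psi^g$ to $re^*\sigma=r_U\tau_\C$ gives
$re^*\theta^g=\psi^g(r_U)\,r_U^{-1}\,\theta^g_\C$. The first formula now follows
from Theorem \ref{main}. The composite $re\circ c$ is multiplication by $2$ on the
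$H$-space $BString$, so $c^*re^*\theta^g=(\theta^g)^2$. This gives the second
formula.

On the canonical line bundle, $\theta_\C^g$ is the multiple of
$\psi^g(z)/z=g_U(z)/z$ with constant term $1$. For $g\in\Gamma$ we have
$q_0^g=\chi_{f_g}$, and multiplication by $\theta^g_\C$ cancels the first factor
in \eqref{fg}.
\end{proof}

\begin{remark}
If $g=n$ is an odd integer, then $\varphi=[n]$ and $nD_g$ is the $n$th division
polynomial of $C_U$. For a noncentral example let $g=1-\omega$, where
$\omega(x,y)=(\alpha x,y)$ and $\alpha$ generates $\F_4^\times$. The kernel of $g$
has order $3$ and is generated by $(0,0)$. Being \'etale, it has a unique lift to
$C_U$, which is again generated by $(0,0)$. Hence $D_g=x$ and
$$re^*\theta^{1-\omega}=\chi_{z^2x}\,r_U^2 .$$
\end{remark}

\end{document}
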